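\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}

\title[Convexity and the modular group action]
{Convexity and the modular group action on real characters of a one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldman divided each real level set of
$\kappa(x,y,z)=x^2+y^2+z^2-xyz-2$ into pieces on which the automorphism
group of $\kappa$ acts properly or ergodically. We give a short proof of
his theorem. Along a reduced word in the three quadratic reflections, the
function $x^2+y^2+z^2$ has second differences at least $4|\kappa-2|$, as
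long as no coordinate lies in $(-2,2)$. This inequality replaces the
hyperbolic geometry, the Teichm\"uller theory and the trace-reduction
algorithm of the original proof, and it makes properness quantitative.
\end{abstract}

\maketitle

\section*{Introduction}

The fundamental group of a one-holed torus has a free basis $X,Y$ whose
commutator represents the boundary. An $\SL(2,\C)$--character is determined
by its values $x,y,z$ on $X,Y,XY$, and its value on the boundary is
\[
\kappa(x,y,z)=x^2+y^2+z^2-xyz-2 .
\]
Let $\Gamma$ be the group of polynomial automorphisms $\gamma$ of $\C^3$
with $\kappa\circ\gamma=\kappa$. Up to finite groups it is the mapping class
group of the surface. It acts on each real level set
\[
S_t=\kappa^{-1}(t)\cap\R^3
\]
and preserves a smooth measure there. The purpose of this note is to prove
the main theorem of \cite{Goldman} by elementary means.

\begin{thm*}[Goldman]
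Let $t\in\R$.
\begin{itemize}
\item If $t<-2$, the action of $\Gamma$ on $S_t$ is proper.
\item If $-2\le t<2$, then $S_t$ has a compact connected component $C_t$.
The action is ergodic on $C_t$ and proper on $S_t-C_t$.
\item If $t=2$, the action is ergodic on each of $S_2\cap[-2,2]^3$ and
$S_2-[-2,2]^3$.
\item If $2<t\le18$, the action on $S_t$ is ergodic.
\item If $t>18$, there is a nonempty invariant open set $\Omega_t\subset S_t$
on which the action is free and proper, and whose components $\Gamma$
permutes simply transitively. The action on $S_t-\Omega_t$ is ergodic.
\end{itemize}
\end{thm*}

We split $S_t$ into the set $E_t$ of points whose orbit meets the slab
$|x|<2$, and its complement $H_t$. The action on $E_t$ is ergodic for every
$t$, because a Dehn twist rotates the slices of the slab. The action on
$H_t$ is proper for every $t\ne2$, because the squared Euclidean norm is
uniformly convex along reduced words (Lemma~\ref{lem:convex}). The values of
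$t$ are treated separately only to identify these two sets, and to deal with
$H_2$.

In \cite{Goldman}, properness for $t<2$ is deduced from properness on
Teichm\"uller space. For $-2<t<2$ this requires constructing a hyperbolic
cone torus with prescribed holonomy. The range $t>2$ uses hyperbolic
three-holed spheres and a trace-reduction algorithm going back to
Kern-Isberner and Rosenberger \cite{KR}. A second route to properness, valid
also for complex characters, is Bowditch's theory of Markoff maps
\cite{Bowditch} as extended by Tan, Wong and Zhang \cite{TWZ}; see also
\cite{GMST}. There one builds a finite attracting subtree for each character
and controls it as the character varies. Lemma~\ref{lem:convex} makes all of
these constructions unnecessary for the theorem above. It is a quantitative
real version of Bowditch's observation that a vertex with two descending
edges has a trace of modulus at most $2$. We have not found the inequality,
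or this use of it, in the literature.

The remaining ideas are known, and we include their proofs.
Section~\ref{sec:ergodic} is Goldman's rotation argument
\cite{Erg,Goldman}, arranged to cover the compact and noncompact cases at
once. (Goldman and Xia \cite{GX} give another proof in the compact case.) For
$t=2$ we use the same parametrization as \cite{Goldman}, followed by the
classical Mautner argument. Choosing a smallest point of an orbit, as in
Section~\ref{sec:pants}, is Markoff's method of descent; compare the
reduction theory of integral points in Ghosh--Sarnak
\cite[Theorem~1.1 and Section~2]{GS}. Apart from basic analysis, the only fact
that the proof takes from elsewhere is that $\SL(2,\Z)$ has finite covolume
in $\SL(2,\R)$ and is generated by the two elementary matrices.

\medskip
\noindent\textbf{Notation and terminology.}
We write $u=(x,y,z)$ and $\|u\|^2=x^2+y^2+z^2$. An action is \emph{proper}
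if each compact set $K$ meets $\gamma K$ for only finitely many $\gamma$. It
is \emph{ergodic} if each invariant measurable set is null or conull. Adding
or removing an invariant null set does not affect ergodicity.

\section{The modular group and the level sets}

\subsection{Automorphisms}

Let $L\subset\Gamma$ be the group of order $24$ generated by the permutations
of the coordinates and the \emph{sign-changes}, which negate two coordinates.
The \emph{quadratic reflections} are the involution
\[
Q_z(x,y,z)=(x,y,xy-z)
\]
and its analogues $Q_x,Q_y$. By Horowitz \cite{Horowitz}, $L$ and $Q_z$
generate $\Gamma$; a proof is recalled in the appendix. Conjugation by $L$
permutes the three reflections. Hence each $\gamma\in\Gamma$ has a
\emph{reduced} expression
\[
\gamma=\lambda\,Q_{i_n}\cdots Q_{i_1},\qquad \lambda\in L,\quad i_k\neq i_{k+1}.
\]
Let $|\gamma|$ be the least possible $n$. Only finitely many $\gamma$ have a
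given value of $|\gamma|$.

A reduced expression and a point $u$ determine a \emph{path}
$u_0=u$, $u_k=Q_{i_k}u_{k-1}$, and $\|u_n\|=\|\gamma u\|$. For $0<k<n$, the
points $u_{k-1}$ and $u_{k+1}$ are the images of $u_k$ under two different
reflections.

We use two identities, both checked by expanding, and their images under
permutations of the coordinates:
\begin{align}
4\big(\kappa(u)-2\big)&=(xy-2z)^2-(x^2-4)(y^2-4),\label{eq:kappa}\\
\|Q_zu\|^2-\|u\|^2&=xy\,(xy-2z).\label{eq:step}
\end{align}

\subsection{The invariant measure}

The function $\kappa$ has five critical points: the origin and the images of
$(2,2,2)$ under $L$. Away from these, $S_t$ is a smooth surface, and
$|dx\wedge dy|/|xy-2z|$ extends to a smooth positive invariant density on it.
Only its null sets matter here. They are the sets which are Lebesgue null in
every smooth chart.

\subsection{Two invariant sets}

Put
\[
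W=\{u\in\R^3 : |x|,|y|,|z|\ge2\},\qquad
H_t=\{u\in S_t:\Gamma u\subset W\},\qquad E_t=S_t-H_t .
\]
Both $H_t$ and $E_t$ are invariant, and $H_t$ is closed. Since $\Gamma$
contains the permutations, $E_t$ is the union of the translates of
$S_t\cap\{|x|<2\}$.

\section{Dynamics on the character variety}

\subsection{Properness}

\begin{thm}\label{thm:proper}
For all $u\in H_t$ and $\gamma\in\Gamma$,
\[
|t-2|\,\big(|\gamma|^2-1\big)\le 2\max\big(\|u\|^2,\|\gamma u\|^2\big).
\]
In particular, $\Gamma$ acts properly on $H_t$ whenever $t\neq2$.
\end{thm}

This rests on the following inequality.

\begin{lemma}\label{lem:convex}
If $u\in W$ and $Q,Q'$ are two different quadratic reflections, then
\[
\|Qu\|^2-2\|u\|^2+\|Q'u\|^2\ \ge\ 4\,|\kappa(u)-2| .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:proper} assuming Lemma~\ref{lem:convex}]
Let $n=|\gamma|$ and let $u_0,\dots,u_n$ be a corresponding path from $u$. It
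lies in $W$. The second differences of $k(n-k)$ equal $-2$, so by the lemma
the sequence
\[
\|u_k\|^2+2\,|t-2|\,k(n-k),\qquad 0\le k\le n,
\]
is convex. Each term is therefore at most the larger of the end terms
$\|u\|^2$ and $\|\gamma u\|^2$. Take $k=\lfloor n/2\rfloor$, for which
$k(n-k)\ge(n^2-1)/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
By symmetry we may assume that $\{Q,Q'\}=\{Q_y,Q_z\}$ and $|y|\le|z|$. By
\eqref{eq:step}, the left side equals
\begin{align*}
x^2y^2+x^2z^2-4xyz&=(xy-2z)^2+(x^2-4)z^2\\
&\ge(xy-2z)^2+(x^2-4)(y^2-4).
\end{align*}
This is the sum of two nonnegative numbers whose difference, by
\eqref{eq:kappa}, is $4(\kappa(u)-2)$.
\end{proof}

\subsection{Ergodicity}\label{sec:ergodic}

In the slab $|x|<2$ write $x=2\cos\theta$ with $0<\theta<\pi$. The equation
of $S_t$ becomes
\[
(y\sin\theta)^2+(y\cos\theta-z)^2=t+2-x^2 .
\]
Thus $E_t$ is empty if $t<-2$, and $E_{-2}$ consists of the origin, which
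$\Gamma$ fixes. For $t>-2$ put
\[
I=\{x: x^2<\min(4,t+2)\},\qquad A=\{u\in S_t: x\in I\}.
\]
Then $A$ is an annulus, with smooth coordinates
$(x,\phi)\in I\times\R/2\pi\Z$ given by
\[
y=r\cos\phi,\qquad z=r\cos(\phi+\theta),\qquad
r=\frac{\sqrt{t+2-x^2}}{\sin\theta}.
\]
If $t\ge2$, it is all of $S_t\cap\{|x|<2\}$. If $t<2$, it omits only the two
points $(\pm\sqrt{t+2},0,0)$, which lie in its closure.

\begin{thm}\label{thm:ergodic}
For every $t$, the action of $\Gamma$ on $E_t$ is ergodic.
\end{thm}

\begin{proof}
We may assume $t>-2$. Let $f$ be the indicator function of an invariant
measurable set. Since $\Gamma A$ is conull in $E_t$, it suffices to show
that $f$ is almost everywhere constant on $A$.

The Dehn twist
\[
\tau(x,y,z)=(x,z,xz-y)
\]
belongs to $\Gamma$ and acts on $A$ by $(x,\phi)\mapsto(x,\phi+\theta)$. So
the Fourier coefficients of $f$ in $\phi$ satisfy
$c_m(x)=e^{im\theta}c_m(x)$, and $c_m=0$ almost everywhere for $m\ne0$. Hence
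$f=c_0(x)$ almost everywhere on $A$. Interchanging $x$ and $y$ shows that
$f=c_0(y)$ at almost every point of $S_t$ with $y\in I$.

By \eqref{eq:kappa}, $S_t$ contains the smooth graph
$z=\frac12(xy+\sqrt\Delta)$ over the open set where
\[
\Delta(x,y):=(x^2-4)(y^2-4)+4(t-2)>0 .
\]
Let $J\subset I$ be a compact interval. Since $\Delta(x,0)=4(t+2-x^2)$ is
positive on $J$, this open set contains a rectangle $J\times J'$, where
$J'\subset I$ is an open interval about $0$. Evaluating $f$ on the graph gives
$c_0(x)=c_0(y)$ for almost every $(x,y)\in J\times J'$. By Fubini's theorem,
$c_0$ is almost everywhere constant on $J$, and therefore on $I$.
\end{proof}

\section{The compact component ($t<2$)}

\subsection{The cube and its exterior}

Let $C_t=S_t\cap[-2,2]^3$.

\begin{lemma}\label{lem:cube}
If $t\le2$, then $C_t$ is invariant, $H_t=S_t\cap W$, and $S_t=C_t\cup H_t$.
The intersection $C_t\cap H_t$ is empty if $t<2$ and finite if $t=2$.
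\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, the product of any two of $x^2-4$, $y^2-4$, $z^2-4$ is
nonnegative on $S_t$. Hence $S_t\subset C_t\cup W$.

If $u\in S_t$ has $x^2=y^2=4$, then \eqref{eq:kappa} forces $t=2$ and
$z=xy/2$, so that $Q_zu=u$. This applies to each point of $C_t\cap W$. It also
applies whenever one of $u,Q_zu$ lies in $C_t$ and the other in $W$, because
these points have the same $x$ and $y$. Therefore $Q_z$ preserves both $C_t$
and $S_t\cap W$. So does $L$, and the lemma follows.
\end{proof}

\subsection{Proof of the theorem for $t<2$}

By Lemma~\ref{lem:cube}, $E_t=C_t$, and this compact set is open in $S_t$. The
action is ergodic on $C_t$ by Theorem~\ref{thm:ergodic}, and proper on
$S_t-C_t=H_t$ by Theorem~\ref{thm:proper}. Moreover $x^2\ne4$ on $S_t$ by
\eqref{eq:kappa}, so $C_t=S_t\cap\{|x|<2\}$. By Section~\ref{sec:ergodic}, this
set is empty for $t<-2$, a point for $t=-2$, and the closure of an annulus for
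$-2<t<2$. In the last two cases it is a connected component of $S_t$.
\qed

\section{The reducible level set ($t=2$)}

\subsection{Linearization}

Lemma~\ref{lem:cube} shows that $C_2$ and $S_2-C_2$ differ by finite sets from
$E_2$ and $H_2$ respectively. Theorem~\ref{thm:ergodic} gives ergodicity on
$C_2$. For $H_2$ we use the following classical fact, a special case of
Moore's theorem \cite{Moore}.

\begin{lemma}\label{lem:plane}
The linear action of $\SL(2,\Z)$ on $\R^2$ is ergodic for Lebesgue measure.
\end{lemma}

\begin{proof}[Proof of ergodicity on $H_2$ assuming Lemma~\ref{lem:plane}]
Put
\[
\Phi(\alpha,\beta)=\big(2\cosh\alpha,\ 2\cosh\beta,\ 2\cosh(\alpha+\beta)\big).
\]
If $x=2\cosh\alpha$ and $y=2\cosh\beta$, then by \eqref{eq:kappa} the solutions
of $\kappa=2$ are $z=2\cosh(\alpha\pm\beta)$. So $H_2$ is the union of
$\Phi(\R^2)$ and its images under the sign-changes. The map $\Phi$ is a local
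diffeomorphism to $S_2$ off the coordinate axes, and the image of the axes is
null.

Under $\Phi$, the twist $\tau$ and the interchange of $x$ and $y$ lift to
$(\alpha,\beta)\mapsto(\alpha,\alpha+\beta)$ and
$(\alpha,\beta)\mapsto(\beta,\alpha)$. These generate a group containing
$\SL(2,\Z)$. Hence the preimage of an invariant measurable subset of $H_2$ is
null or conull, and the same holds for the subset itself.
\end{proof}

\subsection{The Mautner argument}

The following proof is standard; compare \cite[Chapter~2]{Zimmer}.

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
Let $G=\SL(2,\R)$, $\Lambda=\SL(2,\Z)$, and let $f$ be a bounded measurable
$\Lambda$--invariant function on $\R^2$. Since $\Lambda\backslash G$ has finite
volume, $F(\Lambda g)=f(ge_1)$ defines a vector of
$L^2(\Lambda\backslash G)$, on which $G$ acts unitarily by right translation.
The function $d(g)=\|gF-F\|_2$ is continuous, and $d(sgs')=d(g)$ whenever $s$
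and $s'$ fix $F$.

The upper unipotent group $N$ fixes $e_1$, hence $F$. The matrices in $G$ with
a given lower left entry $c\ne0$ form a single double coset of $N$, so
\[
d\begin{pmatrix}a&0\\c&a^{-1}\end{pmatrix}
=d\begin{pmatrix}1&0\\c&1\end{pmatrix}\qquad(a,c\ne0).
\]
Letting $c\to0$ shows that the diagonal matrices fix $F$. Thus the upper
triangular group $T$ fixes $F$. Now $G-T$ is a single double coset of $T$ and
is dense, so $d$ is constant and equal to $d(1)=0$. Hence $F$, and with it $f$,
is almost everywhere constant.
\end{proof}

\section{Three-holed spheres ($t>2$)}\label{sec:pants}

\subsection{The negative octant}

Let $P=(-\infty,-2]^3$. Its points are the characters of hyperbolic
three-holed spheres, but we do not need this interpretation.

\begin{proposition}\label{prop:pants}
If $t>2$, then $H_t=\Gamma\cdot(S_t\cap P)$. Furthermore $\gamma P$ meets $P$
only if $\gamma$ is a permutation of the coordinates.
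\end{proposition}

\begin{proof}
We claim that every path starting at a point $u_0\in P$ stays in $W$, with
strictly increasing norm. Since $xyz<0$ on $P$, \eqref{eq:step} gives
$\|u_1\|>\|u_0\|$. Suppose that $u_{k-1}\in W$ and $\|u_k\|>\|u_{k-1}\|$. The
one coordinate which changed has grown in absolute value, so $u_k\in W$. If
the path continues, Lemma~\ref{lem:convex} gives $\|u_{k+1}\|>\|u_k\|$. This
proves the claim.

It follows that $S_t\cap P\subset H_t$, and that $\|\gamma u\|>\|u\|$ for
$u\in P$ and $\gamma\notin L$. If $\gamma u$ also lay in $P$, the same
inequality for $\gamma^{-1}$ would give a contradiction. So $\gamma P$ meets
$P$ only if $\gamma\in L$, and comparing signs shows that $\gamma$ is then a
permutation.

Conversely, by Theorem~\ref{thm:proper} each orbit in $H_t$ contains a point
$u$ of least norm. Suppose $xyz>0$. Applying $L$, we may assume that
$2\le x\le y\le z$. Minimality and \eqref{eq:step} give $xy-2z\ge0$, while
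\begin{align*}
xy-2z&\le(x-2)\,y\le(x-2)(y+2),\\
xy-2z&\le x\,(y-2)\le(x+2)(y-2).
\end{align*}
Multiplying these and using \eqref{eq:kappa}, we get $t\le2$, a contradiction.
Thus $xyz<0$, and an element of $L$ moves $u$ into $P$.
\end{proof}

\subsection{Proof of the theorem for $t>2$}

On $P$ we have $\kappa=\|u\|^2+|xyz|-2$. This increases from $18$ to $\infty$,
with positive derivative, along each ray in $P$ from the corner $(-2,-2,-2)$.

If $2<t\le18$, then $S_t\cap P$ has at most one point. By
Proposition~\ref{prop:pants}, $H_t$ is countable. So the action on $S_t$ is
ergodic by Theorem~\ref{thm:ergodic}.

If $t>18$, put
\[
D_t=S_t\cap\{x<y<z<-2\},\qquad \Omega_t=\Gamma\cdot D_t\subset H_t .
\]
Projection from the corner identifies $D_t$ with an open triangle of rays, so
$D_t$ is nonempty and connected. It is open in $S_t$, and by
Proposition~\ref{prop:pants} the sets $\gamma D_t$, for $\gamma\in\Gamma$, are
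pairwise disjoint. They are therefore the components of $\Omega_t$, and
$\Gamma$ permutes them simply transitively. In particular the action on
$\Omega_t$ is free, and it is proper by Theorem~\ref{thm:proper}.

Finally, Proposition~\ref{prop:pants} shows that $H_t-\Omega_t$ is covered by
the translates of the three algebraic curves cut from $S_t$ by the planes
$x=y$, $y=z$ and $z=-2$. Hence $S_t-\Omega_t$ differs from $E_t$ by a null
set, and the action on it is ergodic by Theorem~\ref{thm:ergodic}.
\qed

\begin{remark*}
The open set used in \cite{Goldman} is $S_t\cap\Gamma\cdot(-\infty,-2)^3$. It
lies between $\Omega_t$ and $H_t$, so the action is also proper on it and
ergodic on its complement. It contains points with $x=y$, which a
transposition fixes. We removed a null set of curves so that all of $\Gamma$
acts freely. On the larger set, as in the abstract of \cite{Goldman}, the
components are permuted freely by the subgroup of index six generated by the
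reflections and sign-changes. Indeed, this subgroup contains no nontrivial
permutation, because a nonempty reduced word increases the norm on $P$.
\end{remark*}

\section*{Appendix: Generators of the modular group}

Horowitz's theorem is quoted without proof in \cite{Goldman}. For completeness
we recall the usual descent on degrees.

Let $\gamma=(F_1,F_2,F_3)\in\Gamma$. After a permutation, the degrees satisfy
$1\le d_1\le d_2\le d_3$. Suppose $d_3\ge2$, and let $F_3'=F_1F_2-F_3$ be the
last component of $Q_z\gamma$. The product
\[
F_3F_3'=F_1^2+F_2^2-2-\kappa
\]
has degree at most $\max(2d_2,3)$. If $\deg F_3'\ge d_3$, this forces
$\deg F_3'=d_3=d_2$, which is impossible because $F_3+F_3'$ has degree
$d_1+d_2$. So $Q_z$ lowers $d_1+d_2+d_3$, and by induction we may assume that
$\gamma$ is affine.

The cubic terms of $\kappa\circ\gamma=\kappa$ now show that, after a
permutation, $\gamma=(ax+a',\,by+b',\,cz+c')$ with $abc=1$. The quadratic terms
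give $a^2=b^2=c^2=1$ and $a'=b'=c'=0$. Thus $\gamma\in L$.

\end{document}
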